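# Counting Subjective Probabilities on Finite State Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We count the rankings of bets on $n$ states that agree with a probability measure. Up to a factor $1+o(1)$, the number of rankings without ties is $3^{n(n-1)}/\big(4^{n-1}(n-1)!\big)$. The number of rankings that determine the measure uniquely has the same asymptotics. This settles the asymptotic form of the enumeration problems of Fine and Gill (1976) and Fishburn and Odlyzko (1989). Both formulas are cases of one theorem that allows any number of ties. We also find the typical denominator of a uniquely determined measure, and the average number of comparisons needed to single out a ranking.

## 1 Introduction

An analyst asks a subject to compare all bets on the events of an $n$-element state space. Kraft, Pratt, and Seidenberg (1959) and Scott (1964) tell us *which* patterns of answers agree with a probability measure. We ask *how many* such patterns there are. This number measures how restrictive subjective probability is, and its logarithm measures how much information the answers carry about the measure.

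The question has two classical versions. Fine and Gill (1976) considered rankings without ties. Fishburn and Odlyzko (1989) considered rankings with so many ties that only one measure agrees with them (see also Fishburn and Roberts, 1989). In both cases they obtained a lower bound of the form $2^{(1/2+o(1))n^2}$ and an upper bound of the form $3^{(1+o(1))n^2}$, and left the true growth open.

In Section 3 we determine both numbers up to a factor $1+o(1)$. They are asymptotically equal, to
$$\frac{3^{n(n-1)}}{4^{n-1}(n-1)!}.$$
More generally, rankings with $k$ linearly independent ties outnumber rankings without ties by a factor asymptotic to $\binom{n-1}{k}$, uniformly in $k$ (Theorem 1). The same result holds, with a different base, for bets with several prize levels.

The count rests on a fact about ties, which is the subject of Section 4. Choose $n-1$ ties at random. With probability tending to one, they imply no other tie (Theorem 2). The obvious proof, which bounds the probability of each implied tie and adds up, has no room to spare. We argue arithmetically instead. A theorem of Nguyen and Wood (2022) shows that an implied tie must be a combination of the chosen ones whose coefficients have a bounded denominator. Few such combinations need to be considered, and classical inequalities rule them out.

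Section 5 has three applications. We count uniquely determined measures up to relabeling of states. We show that almost all of them have a common denominator close to $\sqrt{n!}\,(2/3)^{n/2}$. And we show that a ranking without ties is singled out by about $2n$ comparisons on average, although some rankings need exponentially many.

Our work is related to the counting of threshold functions. Odlyzko (1988) proved that somewhat fewer than $n$ random vectors in $\{-1,1\}^n$ typically span no other such vector apart from their negatives. Zuev (1989) used this to find the logarithm of the number of threshold functions asymptotically, and Kahn, Komlós, and Szemerédi (1995) extended Odlyzko's theorem to all but a constant number of dimensions. The idea of counting cells through generic intersections of hyperplanes comes from this literature. Zuev's method can be adapted to give the exponent $n^2\log 3$ for rankings without ties, so our contribution for those rankings is the asymptotic formula itself. Irmatov (2020, 2024) states an asymptotic formula for threshold functions and a span theorem for $n-1$ vectors with entries $\pm1$. Those results concern a different family of hyperplanes, and we do not use them. Rankings without ties also appear in commutative algebra as coherent Boolean term orders (Maclagan, 1999).

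The proofs are collected in the Appendix.

## 2 Setup

There are $n\ge 2$ states. Fix an integer $q\ge1$. An *act* is a vector $f\in\{0,1,\dots,q\}^n$. The classical case is $q=1$, where an act is a bet on an event. All limits are taken as $n\to\infty$ with $q$ fixed.

A probability vector $p$ with strictly positive coordinates induces the order
$$f\succsim g \iff \langle p,f-g\rangle\ge 0 .$$
We call an order *additive* if it is induced by some such $p$. Let
$$D:=\{-q,\dots,q\},\qquad Q:=2q+1 .$$
The differences of acts are exactly the vectors in $D^n$. Thus, an additive order carries the same information as the list of signs of $\langle p,d\rangle$ for $d\in D^n$.

A *tie* is a nonzero $d\in D^n$ with $\langle p,d\rangle=0$. For $q=1$, it says that two disjoint events are equally likely. The *rank* of an additive order is the dimension $k$ of the span of its ties. The probability vectors that induce an order of rank $k$ form a relatively open polytope of dimension $n-1-k$.

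**Definition 1.** An additive order is *strict* if its rank is $0$. It is *identified* if its rank is $n-1$, that is, if only one probability vector induces it. It is *simple* if its ties are exactly $\pm d^1,\dots,\pm d^k$ for some linearly independent $d^1,\dots,d^k$.

Let $a_{n,k}$ be the number of additive orders of rank $k$.

**Example 1.** Let $n=3$ and $q=1$. The open simplex is cut by the three lines $p_i=p_j$ and the three lines $p_i=p_j+p_l$. They form 12 regions, 15 segments, and 4 points, so $(a_{3,0},a_{3,1},a_{3,2})=(12,15,4)$.

The point $(\frac12,\frac14,\frac14)$ induces a simple identified order. Its only ties are $\{2\}\sim\{3\}$ and $\{1\}\sim\{2,3\}$. The point $(\frac13,\frac13,\frac13)$ induces an identified order that is not simple, because $\{1\}\sim\{2\}$ and $\{2\}\sim\{3\}$ imply the further tie $\{1\}\sim\{3\}$. ▲

Implied ties are what makes counting hard. If there were none, then every set of $n-1$ independent ties would give a different line of solutions.

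## 3 The Number of Orders

Define
$$B_n:=\frac{Q^{n(n-1)}}{4^{n-1}(n-1)!}.$$

**Theorem 1.** *Uniformly in $k\in\{0,\dots,n-1\}$,*
$$a_{n,k}=(1+o(1))\binom{n-1}{k}B_n .$$
*Moreover, uniformly in $k$, a fraction $1-o(1)$ of the additive orders of rank $k$ are simple.*

The formula has a direct interpretation. There are about $Q^n/2$ possible ties up to sign, so there are about $(Q^n/2)^{n-1}/(n-1)!$ ways to choose $n-1$ of them. A typical choice determines a line, and by symmetry a fraction $2^{1-n}$ of these lines meet the positive orthant. This gives $B_n$ identified orders. From each of them we obtain orders of rank $k$ by keeping $k$ ties and breaking the others. Always breaking them in the direction in which a fixed linear function increases ensures that no order is obtained twice.

Setting $k=0$, setting $k=n-1$, and summing over $k$ gives the following.

**Corollary 1.** *The number of strict orders and the number of identified orders are both $(1+o(1))B_n$. The number of all additive orders is $(1+o(1))2^{n-1}B_n$. The rank of a uniformly random additive order is within total variation distance $o(1)$ of the binomial distribution with parameters $n-1$ and $1/2$.*

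The formula is not a good approximation for small $n$. For $q=1$ and $n=5$ there are 516 strict orders up to relabeling of states (Maclagan, 1999), whereas $B_5/5!\approx 4729$. The reason is that implied ties are common in low dimensions. For instance, the sum of two random vectors in $\{-1,0,1\}^n$ is again such a vector with probability $(7/9)^n$. Among $n-1$ random ties, the expected number of sums and differences of this kind is $(n-1)(n-2)(7/9)^n$, which is still above one at $n=25$.

## 4 Random Ties

Write $n-1$ potential ties as the rows of a matrix.

**Definition 2.** An $(n-1)\times n$ matrix $M$ with entries in $D$ is *clean* if

1. its rank is $n-1$;
2. the only vectors of $D^n$ in its real row space are $0$, the rows of $M$, and their negatives;
3. no row equals $\pm e_i$, where $e_i$ is a unit coordinate vector.

**Theorem 2.** *If the entries of $M$ are independent and uniform on $D$, then $M$ is clean with probability $1-o(1)$.*

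The substance is in condition 2. There are $Q^n$ vectors to exclude, and each lies in the row space with probability at least $Q^{-n}$, because it could be the first row. A bound on the probability that a square random matrix is singular would therefore have to be extremely precise to be of use.

We instead look at the coefficients $c$ of a combination $c^\top M\in D^n$. If the columns of $M$ generate a subgroup of index $h$ in $\mathbb Z^{n-1}$, then $hc$ is an integer vector. By Nguyen and Wood (2022), $h$ is bounded with probability close to one. By Rudelson and Vershynin (2008), $c$ is at most polynomially large. For each remaining $c$, the $n$ columns give independent chances for $c^\top M$ to leave $D^n$. Coefficient vectors with few distinct values are few in number, and those with many distinct values are very unlikely to work.

## 5 Applications

### 5.1 Unique probabilities up to relabeling

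It is customary to list the states in order of increasing probability. For strict orders, this divides the count by exactly $n!$. For identified orders it does not, because some states may be equally likely. The next result shows that the difference is negligible.

**Corollary 2.** *The number of probability vectors $0<p_1\le\dots\le p_n$ that induce an identified order is $(1+o(1))B_n/n!$.*

For $q=1$, this is the number studied by Fishburn and Odlyzko (1989). In particular, their upper bound has the correct exponent.

### 5.2 Denominators

An identified probability vector solves a system of integer equations, so it is rational. Call the least common denominator of its coordinates the *denominator* of the order. Let $\sigma^2:=q(q+1)/3$ be the variance of the uniform distribution on $D$.

**Corollary 3.** *For a fraction $1-o(1)$ of identified orders, the denominator $W$ satisfies*
$$n^{-4}\le \frac{W}{\sqrt{n!}\,\sigma^n}\le n^2 .$$

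The familiar examples of identified orders build each probability as a sum of earlier ones, starting from a single unit. Their denominators are at most $2^{n-1}$. Corollary 3 shows that such examples are far from typical.

### 5.3 Elicitation

Suppose that the analyst knows that the subject's order is additive and strict. A set of comparisons *singles out* the order if no other strict additive order agrees with all of them. Fishburn, Pekeč, and Reeds (2002) study the smallest such set. For $q=1$ its size can grow as fast as the Fibonacci numbers (Chevyrev, Searles, and Slinko, 2013). On average it is much smaller.

**Corollary 4.** *The size of the smallest set of comparisons that singles out an order, averaged over all strict additive orders, is $(2+o(1))n$.*

## 6 Conclusion

We found the asymptotic number of additive orders of every rank, and showed that almost none of them has a redundant tie. Our argument gives no rate of convergence, because the theorem of Nguyen and Wood is used only as a limit statement. It also uses the independence of coordinates in a random difference of acts. Additive models with more than two freely valued levels per attribute do not have this property, and we leave them open.

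Appendix A proves Theorem 2. Appendix B derives Theorem 1 from it. Appendix C proves Corollaries 2–4.

---

## Appendices

## A Proof of Theorem 2

Throughout, $m:=n-1$ and $|\cdot|$ is the Euclidean norm for vectors and cardinality for groups.

### A.1 Results from the literature

**Lemma 1** (Nguyen and Wood, 2022, Theorem 1.1, special case). *Let $\xi$ be a bounded integer random variable. Suppose there is $\alpha>0$ such that, for every prime, $\xi$ lies in each residue class with probability at most $1-\alpha$. Let $M$ be an $m\times(m+1)$ matrix of independent copies of $\xi$, and let $G:=\mathbb Z^m/M\mathbb Z^{m+1}$. Then for every finite abelian group $H$,*
$$\lim_{m\to\infty}\mathbb P(G\cong H)=\frac{1}{|H|\,|\mathrm{Aut}(H)|}\prod_{j\ge2}\zeta(j)^{-1}.$$

These limits sum to one over the isomorphism classes of finite abelian groups (Cohen and Lenstra, 1984). The uniform distribution on $D$ satisfies the hypothesis with $\alpha=1/3$. Hence, for every $\varepsilon>0$ there is an integer $t$ such that
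$$\mathbb P(|G|\le t)\ge 1-\varepsilon\quad\text{for all large } n. \tag{1}$$

**Lemma 2** (Rudelson and Vershynin, 2008, Theorem 1.2, special case). *Let $A$ be an $m\times m$ matrix of independent copies of a bounded, nonconstant random variable with mean zero. There are constants $C_0$ and $\gamma<1$, depending only on its distribution, such that the least singular value satisfies*
$$\mathbb P\big(s_{\min}(A)\le \eta\, m^{-1/2}\big)\le C_0\eta+\gamma^m\quad\text{for all }\eta\ge0 .$$

**Lemma 3** (Erdős, 1945; Sárközy and Szemerédi, 1965). *There is an absolute constant $C_1$ with the following property. Let $b_1,\dots,b_u$ be positive reals, let $\epsilon_1,\dots,\epsilon_u$ be independent uniform signs, and let $x\in\mathbb R$. Then $\mathbb P(\sum_i\epsilon_ib_i=x)\le C_1u^{-1/2}$. If the $b_i$ are distinct, this probability is at most $C_1u^{-3/2}$.*

### A.2 Combinations with a fixed denominator

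Fix an integer $h\ge1$. Let $\xi$ be uniform on $D^m$, and for $z\in\mathbb Z^m$ define
$$\pi(z):=\mathbb P\big(\langle z,\xi\rangle\in hD\big).$$
Call $z$ *trivial* if $z=0$ or $z=\pm he_i$ for some $i$. Let $s(z)$ be the number of nonzero coordinates of $z$, and let $r(z)$ be the number of distinct values among their absolute values.

**Lemma 4.** *There are constants $C$ and $\theta\in(0,1)$, depending only on $q$, such that every nontrivial $z$ satisfies*
$$\pi(z)\le\min\big\{C\,s(z)^{-1/2},\; C\,r(z)^{-3/2},\;\theta\big\}.$$

*Proof.* Write $\xi_i=\epsilon_i|\xi_i|$, where the $\epsilon_i$ are independent uniform signs that are independent of the absolute values. Let $I$ be a set of $u\ge1$ coordinates on which $z$ is nonzero, and let $I':=\{i\in I:|\xi_i|=1\}$. The size of $I'$ is binomial with mean $2u/Q$. By the Chernoff bound, it is below $u/Q$ with probability at most $e^{-u/(4Q)}$.

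Condition on all the absolute values and on the signs outside $I'$. If $I'$ has at least $u/Q$ elements, then by Lemma 3 each of the $Q$ values in $hD$ is taken by $\langle z,\xi\rangle$ with conditional probability at most $C_1(u/Q)^{-1/2}$. If the numbers $|z_i|$, $i\in I$, are distinct, the bound improves to $C_1(u/Q)^{-3/2}$. Taking $I$ to be the support of $z$ gives the first inequality. Taking one coordinate for each nonzero absolute value gives the second.

For the third, choose an integer $s_0\geq 1$ with $Cs_0^{-1/2}\le 1/2$. If $s(z)>s_0$, then $\pi(z)\le1/2$. Suppose that $s(z)\le s_0$. We claim that some $x\in D^m$ has $\langle z,x\rangle\notin hD$. If some $z_i$ is not divisible by $h$, take $x=e_i$. Otherwise $z/h$ is an integer vector, and nontriviality gives $\sum_i|z_i|\ge2h$. In this case take $x_i=q\,\mathrm{sign}(z_i)$, so that $\langle z,x\rangle\ge2qh$.

The vector $\xi$ agrees with $x$ on the support of $z$ with probability at least $Q^{-s_0}$. Thus, $\theta:=1-Q^{-s_0}$, which exceeds $1/2$, works in both cases. ∎

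**Lemma 5.** *Let $R:=\lfloor n^{6/5}\rfloor$, and let $Z_h$ be the set of nontrivial $z\in\mathbb Z^m$ with $\max_i|z_i|\le R$. Then $\sum_{z\in Z_h}\pi(z)^n\to0$.*

*Proof.* Choose an integer $r_0\ge3$ with $3eC\,r_0^{-3/10}\le 1/2$. We split the sum into three cases.

**Case 1: $r(z)\ge r_0$.** Fix $r$ with $r_0\le r\le m$. A vector with $r(z)=r$ is specified by its set of nonzero absolute values and then by one of $2r+1$ options for each coordinate. The number of such vectors is therefore at most
$$\binom Rr(2r+1)^m\le\Big(\frac{en}{r}\Big)^r n^{r/5}(3r)^n\le e^n\,r^{n/5}(3r)^n .$$
The last step uses $(en/r)^r\le e^n$ and $n^r\le r^n$, which hold for $3\le r\le n$. By Lemma 4, these vectors contribute at most
$$e^n r^{n/5}(3r)^n\big(Cr^{-3/2}\big)^n=\big(3eC\,r^{-3/10}\big)^n\le2^{-n}.$$
Summing over $r$, Case 1 contributes at most $n2^{-n}$.

For the other two cases, observe that the number of vectors with $r(z)<r_0$ and $s(z)=s$ is at most
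$$R^{r_0}\binom ms(2r_0)^s. \tag{2}$$
Choose $\delta\in(0,1)$ so small that $(2er_0/\delta)^\delta\le\theta^{-1/2}$.

**Case 2: $r(z)<r_0$ and $s(z)\le\delta n$.** Here
$$\binom ms(2r_0)^s\le\Big(\frac{2er_0n}{s}\Big)^s\le\Big(\frac{2er_0}{\delta}\Big)^{\delta n}\le\theta^{-n/2},$$
because the second expression is increasing in $s$ for $s\le n$. By (2) and the bound $\pi(z)\le\theta$, Case 2 contributes at most $nR^{r_0}\theta^{n/2}$.

**Case 3: $r(z)<r_0$ and $s(z)>\delta n$.** Now (2) is at most $R^{r_0}(4r_0)^n$, and $\pi(z)\le C(\delta n)^{-1/2}$. Case 3 contributes at most $nR^{r_0}\big(4r_0C(\delta n)^{-1/2}\big)^n$.

All three contributions tend to zero. ∎

### A.3 Completing the proof

Fix $\varepsilon>0$ and take $t$ from (1). Let $A$ consist of the first $m$ columns of $M$. Consider the following events:

- $E_1$: the group $G=\mathbb Z^m/M\mathbb Z^n$ has at most $t$ elements.
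- $E_2$: $s_{\min}(A)\ge n^{-3/5}$.
- $E_3$: there are no $h\le t$ and $z\in Z_h$ with $z^\top M\in hD^n$.
- $E_4$: no row of $M$ equals $\pm e_i$.

By (1), $\mathbb P(E_1)\ge1-\varepsilon$ for large $n$. Lemma 2 with $\eta=n^{-1/10}$ gives $\mathbb P(E_2)\to1$. The columns of $M$ are independent, so $\mathbb P(z^\top M\in hD^n)=\pi(z)^n$. Lemma 5, applied for each $h\le t$, then gives $\mathbb P(E_3)\to1$. Finally, $E_4$ fails with probability at most $2n^2Q^{-n}$.

Suppose that all four events hold. Conditions 1 and 3 of Definition 2 follow from $E_2$ and $E_4$. To check condition 2, let $c\in\mathbb R^m$ satisfy $c^\top M\in D^n$, and set $h:=|G|\le t$.

Every element of $G$ has order dividing $h$. So for each $i$ there is $w\in\mathbb Z^n$ with $Mw=he_i$, and therefore
$$hc_i=(c^\top M)w\in\mathbb Z .$$
Thus, $z:=hc$ is an integer vector. Moreover, $|c^\top A|\le q\sqrt n$, so $E_2$ gives $|c|\le q\,n^{11/10}$. For large $n$ it follows that $\max_i|z_i|\le tq\,n^{11/10}\le R$.

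Since $z^\top M\in hD^n$, the event $E_3$ forces $z$ to be trivial. Hence, $c=0$ or $c=\pm e_i$, which is condition 2.

We have shown that $M$ is clean with probability at least $1-\varepsilon-o(1)$. As $\varepsilon$ was arbitrary, the theorem follows. ∎

## B Proof of Theorem 1

Let $\mathcal H$ be the set of hyperplanes $d^\perp$ with $d\in D^n\setminus\{0\}$, and let $N:=Q^n/2$. Then $\mathcal H$ has at most $N$ elements, and
$$B_n=2^{1-n}\frac{N^{n-1}}{(n-1)!}.$$

A *face* is a maximal nonempty set of points $x\in\mathbb R^n$ on which the sign of $\langle x,d\rangle$ is constant for every $d\in D^n$. The coordinate hyperplanes belong to $\mathcal H$, so each face is either contained in a given open orthant or disjoint from it. Additive orders of rank $k$ correspond one-to-one to faces of codimension $k$ in the open positive orthant. Changing the signs of coordinates preserves $\mathcal H$. Therefore, each of the $2^n$ open orthants contains exactly $a_{n,k}$ faces of codimension $k$.

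### B.1 The upper bound

We use Schläfli's bound (see Cover, 1965): $l\ge1$ hyperplanes through the origin divide a $v$-dimensional space into at most $2\sum_{i=0}^{v-1}\binom{l-1}{i}$ regions.

The span of a face of codimension $k$ is an intersection of $k$ hyperplanes from $\mathcal H$, so there are at most $N^k/k!$ possible spans. Inside its span, the face is one of the regions cut out by the remaining hyperplanes. The number of these regions is at most
$$2\sum_{i=0}^{n-1-k}\frac{N^i}{i!}\le\frac{2N^{n-1-k}}{(n-1-k)!}\cdot\frac1{1-n/N}.$$
Multiplying the two bounds and dividing by $2^n$ gives
$$a_{n,k}\le\frac{1}{1-n/N}\binom{n-1}kB_n . \tag{3}$$

### B.2 Simple identified orders

Let $\kappa_n$ be the probability that $M$ is clean. The kernel of a clean matrix is a line. No coordinate vanishes on this line: otherwise some $e_i$ would lie in the row space, contradicting conditions 2 and 3. So the line consists of the origin and two rays, each inside an open orthant.

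By condition 2, the line determines the rows up to order and sign. Reordering rows or changing their signs preserves cleanliness. Hence, each line arises from exactly $2^{n-1}(n-1)!$ clean matrices. Changing the signs of columns also preserves cleanliness, so every open orthant contains the same number of rays.

Let $\mathcal P$ be the set of strictly positive probability vectors that lie in the kernel of a clean matrix. The number of its elements is
$$\frac{2}{2^n}\cdot\frac{\kappa_nQ^{n(n-1)}}{2^{n-1}(n-1)!}=\kappa_nB_n . \tag{4}$$

### B.3 The lower bound

Let $p\in\mathcal P$. Its ties are exactly $\pm d^1,\dots,\pm d^{n-1}$, where the $d^j$ are the rows of a clean matrix. Let $V:=\{x:\sum_ix_i=0\}$. The only vectors orthogonal to every $d^j$ are the multiples of $p$, and $p\notin V$. So there is a unique basis $v^1,\dots,v^{n-1}$ of $V$ such that $\langle v^i,d^j\rangle$ equals one if $i=j$ and zero otherwise. Every probability vector $x$ satisfies
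$$x=p+\sum_{j}\langle x,d^j\rangle\,v^j. \tag{5}$$

As $p$ ranges over $\mathcal P$, we obtain finitely many nonzero vectors $v^j$. Fix one linear function $g$ that vanishes on none of them. Replacing $(d^j,v^j)$ by $(-d^j,-v^j)$ where necessary, we may assume that $g(v^j)>0$ for all $p$ and $j$.

Given $p\in\mathcal P$ and a $k$-element set $J\subseteq\{1,\dots,n-1\}$, consider
$$p+\tau\sum_{j\notin J}v^j$$
for small $\tau>0$. This is a strictly positive probability vector. Its inner product with $d^j$ is zero for $j\in J$ and positive for $j\notin J$. Its inner product with any other nonzero $d\in D^n$, apart from the vectors $-d^j$, has the same nonzero sign as $\langle p,d\rangle$. Thus, for all small $\tau$ it induces the same order, which is simple and has rank $k$.

We claim that this order determines the pair $(p,J)$. Let $K$ be the closure of the set of probability vectors that induce it. Letting $\tau\to0$ shows that $p\in K$. Every $x\in K$ has $\langle x,d^j\rangle\ge0$ for all $j$. By (5), $p$ is therefore the unique minimizer of $g$ on $K$. This recovers $p$, and the ties of the order then recover $J$.

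By (4), the number of simple orders of rank $k$ is at least
$$\kappa_n\binom{n-1}kB_n . \tag{6}$$
Theorem 2 gives $\kappa_n\to1$, and $n/N\to0$. Neither quantity depends on $k$, so (3) and (6) prove both assertions of Theorem 1. ∎

## C Proofs for the Applications

### C.1 Proof of Corollary 2

Call $p$ identified if it induces an identified order. Let $u_n$ be the number of nondecreasing identified vectors, that is, the number of orbits under permutations of the states. Then $n!\,u_n$ is the sum, over identified $p$, of the number of permutations that fix $p$.

Let $b_j$ be the number of identified vectors whose coordinates take exactly $n-j$ distinct values. If these values have multiplicities $m_1,m_2,\dots$, then the vector is fixed by $\prod_i m_i!\le\prod_i n^{m_i-1}=n^j$ permutations. Hence,
$$a_{n,n-1}\le n!\,u_n\le a_{n,n-1}+\sum_{j\ge1}n^jb_j . \tag{7}$$

Fix $j\ge1$ and let $r:=n-j$. There are at most $n^{2j}$ partitions of the states into $r$ blocks, since each is obtained from singletons by $j$ merges. Fix one, and let $E$ be the $r$-dimensional space of vectors that are constant on its blocks.

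An identified $p\in E$ spans a line that is the intersection of $E$ with $r-1$ hyperplanes from $\mathcal H$. There are at most $N^{r-1}/(r-1)!$ such lines. Changing the signs of whole blocks preserves both $E$ and $\mathcal H$, so at most a fraction $2^{1-r}$ of these lines meet the open positive orthant. It follows that
$$b_j\le n^{2j}\,2^{1-r}\frac{N^{r-1}}{(r-1)!}\le\Big(\frac{2n^3}{N}\Big)^jB_n .$$
The sum in (7) is thus at most $B_n\sum_{j\ge1}(2n^4/N)^j=o(B_n)$. The result follows from Theorem 1. ∎

### C.2 Proof of Corollary 3

We use the law of the determinant of Nguyen and Vu (2014, Theorem 1.1). A special case says that if $A$ is an $m\times m$ matrix of independent copies of a bounded random variable with mean zero and variance one, then
$$\frac{\log|\det A|-\frac12\log (m-1)!}{\sqrt{\frac12\log m}}$$
converges in distribution to a standard normal.

By (3) and (4), $\mathcal P$ contains a fraction $1-o(1)$ of the identified vectors. Take a uniformly random clean matrix, replace the coordinates of a nonzero kernel vector by their absolute values, and normalize. By the symmetries in Section B.2, the result is uniform on $\mathcal P$. In view of Theorem 2, it suffices to prove that the bounds hold with probability $1-o(1)$ for the denominator obtained in this way from a uniformly random $M$.

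Let $m=n-1$, and let $M_j$ be $M$ with column $j$ deleted. When $M$ has rank $m$, its kernel is spanned by the vector with coordinates $(-1)^j\det M_j$. By the Smith normal form, the greatest common divisor of these coordinates is $h=|\mathbb Z^m/M\mathbb Z^n|$. Therefore,
$$W=\frac1h\sum_{j=1}^n|\det M_j| .$$

Expanding the determinant gives $\mathbb E[(\det M_j)^2]=m!\,\sigma^{2m}$. By the Cauchy–Schwarz and Markov inequalities, $\sum_j|\det M_j|\le n^2\sqrt{m!}\,\sigma^m$ with probability at least $1-1/n$. This gives the upper bound for large $n$.

For the lower bound, (1) implies that $h\le n$ with probability $1-o(1)$. The law of the determinant, applied to $M_n/\sigma$, gives $|\det M_n|\ge n^{-1}\sqrt{(n-2)!}\,\sigma^{n-1}$ with probability $1-o(1)$. On these two events,
$$W\ge n^{-2}\sqrt{(n-2)!}\,\sigma^{n-1}\ge n^{-4}\sqrt{n!}\,\sigma^n$$
for large $n$. ∎

### C.3 Proof of Corollary 4

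A strict additive order corresponds to a region of $\mathcal H$ in the open positive orthant. Call a facet of this region *interior* if it does not lie in a coordinate hyperplane.

The region is cut out of the orthant by the inequalities of its interior facets. So one comparison for each interior facet singles out the order. Conversely, suppose that a set of comparisons contains none whose hyperplane is that of some interior facet. The neighboring region across that facet also lies in the orthant and agrees with every comparison in the set. Thus, the size of the smallest set is the number of interior facets.

The interior facets of all the regions are the closures of the faces of codimension one in the open orthant. There are $a_{n,1}$ of them, and each borders exactly two regions. By Theorem 1, the average number of interior facets is
$$\frac{2a_{n,1}}{a_{n,0}}=(2+o(1))(n-1). \qquad ∎$$

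## References

Chevyrev, I., Searles, D., and Slinko, A. (2013). On the number of facets of polytopes representing comparative probability orders. *Order*, 30:749–761.

Cohen, H. and Lenstra, H. W. (1984). Heuristics on class groups of number fields. In *Number Theory, Noordwijkerhout 1983*, Lecture Notes in Mathematics 1068, pages 33–62. Springer.

Cover, T. M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Transactions on Electronic Computers*, 14:326–334.

Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bulletin of the American Mathematical Society*, 51:898–902.

Fine, T. and Gill, J. (1976). The enumeration of comparative probability relations. *Annals of Probability*, 4:667–673.

Fishburn, P. C. and Odlyzko, A. M. (1989). Unique subjective probability on finite sets. *Journal of the Ramanujan Mathematical Society*, 4:1–23.

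Fishburn, P. C., Pekeč, A., and Reeds, J. A. (2002). Subset comparisons for additive linear orders. *Mathematics of Operations Research*, 27:227–243.

Fishburn, P. C. and Roberts, F. S. (1989). Uniqueness in finite measurement. In *Applications of Combinatorics and Graph Theory to the Biological and Social Sciences*, pages 103–137. Springer.

Irmatov, A. A. (2020). Singularity of $\{\pm1\}$-matrices and asymptotics of the number of threshold functions. arXiv preprint.

Irmatov, A. A. (2024). On linear-combinatorial problems associated with subspaces spanned by $\{\pm1\}$-vectors. arXiv preprint.

Kahn, J., Komlós, J., and Szemerédi, E. (1995). On the probability that a random $\pm1$-matrix is singular. *Journal of the American Mathematical Society*, 8:223–240.

Kraft, C. H., Pratt, J. W., and Seidenberg, A. (1959). Intuitive probability on finite sets. *Annals of Mathematical Statistics*, 30:408–419.

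Maclagan, D. (1999). Boolean term orders and the root system $B_n$. *Order*, 15:279–295.

Nguyen, H. H. and Vu, V. (2014). Random matrices: Law of the determinant. *Annals of Probability*, 42:146–167.

Nguyen, H. H. and Wood, M. M. (2022). Random integral matrices: Universality of surjectivity and the cokernel. *Inventiones Mathematicae*, 228:1–76.

Odlyzko, A. M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. *Journal of Combinatorial Theory, Series A*, 47:124–133.

Rudelson, M. and Vershynin, R. (2008). The Littlewood–Offord problem and invertibility of random matrices. *Advances in Mathematics*, 218:600–633.

Sárközy, A. and Szemerédi, E. (1965). Über ein Problem von Erdős und Moser. *Acta Arithmetica*, 11:205–208.

Scott, D. (1964). Measurement structures and linear inequalities. *Journal of Mathematical Psychology*, 1:233–247.

Zuev, Yu. A. (1989). Asymptotics of the logarithm of the number of threshold functions of the algebra of logic. *Soviet Mathematics Doklady*, 39:512–513.
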